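\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tf}{\mathfrak T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\fhat}{\widehat f}
\newcommand{\ftilde}{\widetilde f}
\newcommand{\hhat}{\widehat h}
\newcommand{\hast}{h^\ast}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
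\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Sharp adaptive density estimation under local privacy]{Sharp pointwise adaptive density estimation under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{62G07 (primary), 62G20 and 68P25 (secondary)}
\keywords{Kernel density estimation. Local differential privacy. Adaptive estimation. Exact constants. Interactive protocols.}

\begin{document}

\begin{abstract}
We study pointwise estimation of a density under local $\alpha$-differential privacy, over Sobolev classes whose smoothness $s>1/2$ and radius are unknown.
For every $\alpha>0$ we determine the adaptive mean squared error, including its leading constant, in two settings.
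If a single non-interactive release has to serve all evaluation points, the adaptive rate is $(\log^2 n/n)^{(2s-1)/(2s+1)}$.
The attainable constants form an explicit family indexed by probability densities on $(0,1/2)$, and they are reached by publishing a random frequency and a noisy phase.
If the point is fixed in advance, the rate is known to contain only one logarithm.
Here we find the exact constant over all sequentially interactive protocols, and we show that two rounds attain it while one round cannot.
The upper bounds hold under pure privacy. The lower bounds hold under $(\alpha,\beta)$-privacy with $\beta=O(n^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

Under local differential privacy, each of $n$ data holders randomizes an observation $X_i$, and the statistician sees only the results $Z_1,\ldots,Z_n$.
Suppose that the $X_i$ are i.i.d.\ with a density $f$ of Sobolev smoothness $s>1/2$, and that $f(t)$ is to be estimated.
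When $s$ and $t$ are known to the data holders, the optimal mean squared error has order $n^{-(2s-1)/(2s+1)}$ \cite{Kro19,Kro21}; see \cite{DJW18,RS20} for the general theory.
Three questions arise when $s$ is unknown.

The first concerns the price of adaptation.
Kroll \cite{Kro19} divides the privacy budget among about $\log n$ bandwidths and applies Lepski's method.
His Theorem~4.3 gives the rate above with $n$ replaced by $n/\log^3n$, and he asks for the optimal power of the logarithm.
A related procedure is studied in \cite{SJ22}.
Cai, Chakraborty and Vuursteen \cite{CCV25} have answered the question for a point $t$ that is fixed before anonymization.
They show, on a Besov scale containing the Sobolev classes with $s>1$, that the correct replacement is $n/\log n$, with or without interaction.

The second question concerns releases that do not depend on $t$.
Kroll obtains such a release by adding Gaussian processes to the kernel estimators.
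This costs a further factor $\log\log n$ and guarantees only approximate privacy, and he asks for a version under pure privacy.
Wavelet releases that are purely private and adaptive up to logarithms are given in \cite{BDKS20,RSS25}.
We know of no lower bound showing that ignorance of $t$ has a cost.

The third question concerns the leading constant, and with it the exact influence of the privacy level.
Without privacy, sharp adaptive constants were found in \cite{LS97,Tsy98,But01,KT01}.
The private bounds cited above all hold up to unspecified factors.

\subsection*{Roadmap of the article}
Section~\ref{SEC:PRIVACY} introduces two purely private mechanisms.
The first publishes two real numbers, from which unbiased versions of a kernel estimator can be computed at all points and over a wide range of bandwidths.
The second is a randomized response designed for one point and one bandwidth.
Section~\ref{SEC:MINIMAX} identifies the best kernels for these mechanisms and bounds the information that any private mechanism can carry.

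The main results are in Section~\ref{SEC:ADAPTATION}.
Theorem~\ref{THM:ALL} treats non-interactive releases that do not depend on $t$.
The optimal power of the logarithm is then \emph{two}, so the rate of \cite{CCV25} cannot be reached at all points by one such release.
The theorem also gives the attainable constants in closed form.
The privacy level enters them only through the product $n\sinh^2(\alpha/2)$.
Theorem~\ref{THM:ONE} gives the sharp constant for a point fixed in advance, over all sequentially interactive protocols.
Proposition~\ref{PROP:GAP} shows that this constant requires interaction, although the rate does not.
The results cover all $s>1/2$, all Sobolev radii and all $\alpha>0$.
Proofs are collected in the appendices.

\section{Privacy mechanisms}\label{SEC:PRIVACY}

\subsection{Definition of private protocols}

A \emph{channel} is a Markov kernel from $\R$ to a standard Borel space.

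\begin{definition}
A channel $Q$ is \emph{$(\alpha,\beta)$-private} if
\begin{equation}\label{EQ:DP}
Q(A\mid x)\leq e^\alpha Q(A\mid x')+\beta
\end{equation}
for all $x,x'\in\R$ and all measurable $A$.
In a \emph{sequentially interactive} $(\alpha,\beta)$-private protocol, $Z_i$ is drawn from $Q_i(\cdot\mid X_i,Z_1,\ldots,Z_{i-1})$, which is an $(\alpha,\beta)$-private channel for every value of $(Z_1,\ldots,Z_{i-1})$.
The protocol is \emph{non-interactive} if the $Q_i$ do not depend on earlier outputs.
\end{definition}

Throughout, $\alpha>0$ is fixed, while the protocol and $\beta=\beta_n$ may depend on $n$. We put
\[
\rho=e^\alpha,\qquad \kappa=\frac{(\rho-1)^2}{4\rho}=\sinh^2(\alpha/2).
\]
For a real function $g$ we write $g_\pm$ for its positive and negative parts and $\Fc g(\omega)=\int e^{\mathrm i\omega x}g(x)\dd x$.
Kernels and test functions are rescaled by $g_h(x)=g(x/h)/h$.

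\subsection{Functional output using random frequencies}

Let $w$ be a continuous, strictly positive probability density on $[0,1/2]$.
The $i$-th data holder draws $\Gamma_i\sim w$ and sets $\Omega_i=n^{\Gamma_i}-1$. This frequency has density
\[
p_n(\omega)=\frac{w(\log(1+\omega)/\log n)}{(1+\omega)\log n},\qquad 0<\omega<\sqrt n-1 .
\]
Let $q$ be the $2\pi$-periodic function given on $[-\pi,\pi]$ by
\[
q(\vartheta)=\frac{1+\rho}{2}\quad\text{if }|\vartheta|\leq\frac{\pi}{1+\rho},\qquad q(\vartheta)=\frac{1+\rho}{2\rho}\quad\text{otherwise}.
\]
The data holder draws an independent angle $\Xi_i$ with density $q/(2\pi)$ and publishes
\begin{equation}\label{EQ:PHASE}
Z_i=(\Omega_i,\Theta_i),\qquad \Theta_i=\Omega_iX_i+\Xi_i \bmod 2\pi .
\end{equation}
Representing a kernel by random frequencies is an idea from \cite{RR07}.
The two-level noise is a circular analogue of subset selection \cite{YB18} and of the square wave mechanism \cite{LWL20}.

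For $k\geq1$ the Fourier coefficients of $q$ are $q_k=\sinh(\alpha)\sin(k\pi/(1+\rho))/(k\pi)$.
Fix an integer $m\geq1$ and put $\kappa_m=2\sum_{k=1}^mq_k^2$.
For a kernel $K$ whose Fourier transform is even and satisfies $0\leq\Fc K\leq\1_{[-m,m]}$, the statistician computes
\begin{equation}\label{EQ:DECODE}
Z_{i,h}(t)=\frac{2}{\pi\kappa_m\,p_n(\Omega_i)}\sum_{k=1}^m kq_k\,\Fc K(hk\Omega_i)\cos\big(k(\Theta_i-\Omega_it)\big).
\end{equation}

\begin{proposition}\label{PROP:PHASE}
The channel \eqref{EQ:PHASE} is $(\alpha,0)$-private, and $\kappa_m\uparrow\kappa$ as $m\to\infty$.
If $m/h\leq\sqrt n-1$, then $\Eb[Z_{i,h}(t)\mid X_i]=K_h(X_i-t)$ for every $t\in\R$.
\end{proposition}

The point, the bandwidth and the kernel are all chosen after publication, so no composition of channels is needed.

\subsection{Univariate output using randomized response}

Consider the hexagon
\[
\mathsf H=\{(y_1,y_2):\max(1,y_1,y_2)\leq\rho\min(1,y_1,y_2)\}.
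\]
Call a random point $(U,V)$ of $\mathsf H$ \emph{admissible} if $\Eb U=\Eb V=1$.
Such pairs arise as the output likelihood ratios of two input distributions against a third under an $(\alpha,0)$-private channel.
For $a,b\geq0$ and $g\in L^1(\R)$ define
\[
N(a,b)=\max_{(U,V)\text{ admissible}}\Var(aU-bV)^{1/2},\qquad \tn g=N\Big(\int g_+,\int g_-\Big).
\]

\begin{lemma}\label{LEM:NORM}
The function $N$ is non-decreasing in both arguments, $\tn\cdot$ is a norm equivalent to $\|\cdot\|_1$, and
\[
N^2(a,b)=(\rho-1)^2\max\Big\{\frac{a^2}{\rho},\ \frac{b^2}{\rho},\ \frac{a^2+b^2+(a-b)^2/\rho}{\rho+2}\Big\}.
\]
\end{lemma}

The three values correspond to binary and ternary randomized response, which are extremal mechanisms in the sense of \cite{KOV16}.
The dual norm $\tn K_\ast=\sup\{\int Kg:\tn g\leq1\}$ is equivalent to $\|K\|_\infty$.
It measures the noise needed to publish a kernel.

\begin{proposition}\label{PROP:RR}
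Let $K$ vanish outside $[-A,A]$ and satisfy $\tn K_\ast\leq1$.
For all $t\in\R$ and $h>0$ there is an $(\alpha,0)$-private channel with real output $Z$ such that $|Z|\leq C(K,\alpha)/h$ and, for almost every $x$,
\[
\Eb[Z\mid X=x]=K_h(x-t),\qquad \Eb[Z^2\mid X=x]\leq h^{-2}\big(1+\rho\1_{\{|x-t|\leq Ah\}}\big).
\]
\end{proposition}

\section{Private minimax estimation}\label{SEC:MINIMAX}

For real $s$ put $|g|_s^2=\frac1{2\pi}\int|\Fc g(\omega)|^2|\omega|^{2s}\dd\omega$.
For $s>1/2$ and $L>0$, let $\Sc(s,L)$ be the set of probability densities $f$ on $\R$ with $|f|_s\leq L$.
These densities are continuous, and $\|f\|_\infty$ and $\|f\|_2$ are bounded locally uniformly in $(s,L)$.
We use $s$ interchangeably with
\[
\gamma=\gamma(s)=\frac1{2s+1}\in\Big(0,\frac12\Big),\qquad\text{so that}\qquad 1-2\gamma=\frac{2s-1}{2s+1}.
\]
For a bandwidth $h$ we write $\gamma_h=\log(1/h)/\log n$.

A \emph{procedure} is a sequence of protocols together with estimators $T_n(t)$ based on their outputs.
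We consider the two risks
\[
R_n(s,L;t)=\sup_{f\in\Sc(s,L)}\Eb_f[(T_n(t)-f(t))^2],\qquad \overline R_n(s,L)=\sup_{t\in\R}R_n(s,L;t).
\]
For the first risk the protocol may be designed for $t$. For the second, one protocol must serve every $t$.
We call a procedure \emph{adaptive at radius $L$} if the risk under consideration is at most $n^{-(1-2\gamma)+o(1)}$ for every $s>1/2$.
This includes every procedure that attains the minimax rates up to logarithms.

\subsection{Upper bound}

Write $f_h(t)=\int K_h(x-t)f(x)\dd x$ for the mean of a kernel estimator.
Fourier inversion and the Cauchy--Schwarz inequality give, for $f\in\Sc(s,L)$,
\begin{equation}\label{EQ:BIAS}
|f_h(t)-f(t)|\leq L\,b_s(K)\,h^{s-1/2},\qquad b_s^2(K)=\frac1{2\pi}\int|1-\Fc K(\omega)|^2|\omega|^{-2s}\dd\omega .
\end{equation}
The variance of \eqref{EQ:DECODE} is governed by $|K|_{1/2}$.

\begin{proposition}\label{PROP:VAR}
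Fix $w$, $m$ and $0<\gamma_-<\gamma_+<1/2$. Then
\[
|Z_{i,h}(t)|\leq\frac{C\log n}{h},\qquad
\Eb_f[Z_{i,h}(t)^2]=\frac{\log n}{h^2}\Big(\frac{|K|_{1/2}^2}{\pi\kappa_m w(\gamma_h)}+o(1)\Big),
\]
uniformly in $t$, in $\gamma_h\in[\gamma_-,\gamma_+]$, in the kernels allowed in \eqref{EQ:DECODE}, and over densities $f$ in a bounded subset of $L^2(\R)$.
\end{proposition}

As in the non-private theory \cite{KT01}, the best kernels are dual to extremal functions of interpolation inequalities.
For the random frequency mechanism they are explicit. Put
\[
J=\frac{\gamma}{\sin(2\pi\gamma)},\qquad G^2(s)=\frac{J}{(2\gamma)^{2\gamma}(1-2\gamma)^{1-2\gamma}} .
\]

\begin{lemma}\label{LEM:KERNEL:ALL}
The kernel $K^s$ with $\Fc K^s(\omega)=(1+|\omega|^{2s+1})^{-1}$ satisfies $b_s^2(K^s)=2\gamma J$ and $|K^s|_{1/2}^2=(1-2\gamma)J$.
Whenever $L,M>0$ and $c<G(s)L^{2\gamma}M^{1-2\gamma}$, there is $g\in C_c^\infty(\R)$ with $\int g=0$, $|g|_s<L$, $|g|_{-1/2}<M$ and $g(0)>c$.
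\end{lemma}

For randomized response the relevant quantity is the Gagliardo--Nirenberg type constant
\begin{equation}\label{EQ:GN}
G_\alpha(s)=\sup_{g\in C_c^\infty(\R)\setminus\{0\}}\frac{g(0)}{|g|_s^{2\gamma}\,\tn g^{1-2\gamma}} .
\end{equation}
The ratio is invariant under $g\mapsto Ag(\cdot/h)$ for $A,h>0$, and these two parameters allow us to prescribe both $|g|_s$ and $\tn g$.
Since $|g(0)|\leq\|g\|_1+C(s)|g|_s$, the function $G_\alpha$ is locally bounded.
It is positive, and lower semicontinuous as a supremum of continuous functions.
Define $B_\alpha(s)$ by
\[
G_\alpha(s)=\big(B_\alpha(s)/(2\gamma)\big)^{2\gamma}(1-2\gamma)^{-(1-2\gamma)} .
\]

\begin{lemma}\label{LEM:KERNEL:ONE}
Let $\delta>0$ and let $m\geq s$ be an integer.
There is a kernel $K$ with compact support in $\R\setminus\{0\}$ such that $\int K=1$, $\int x^jK(x)\dd x=0$ for $1\leq j\leq m$,
\[
\tn K_\ast\leq1\qquad\text{and}\qquad b_s(K)<(1+\delta)B_\alpha(s).
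\]
\end{lemma}

Because the support avoids the origin, an observation affects only boundedly many bandwidths of a geometric grid.

\subsection{Lower bound}

Our reference density is $f_0(x)=\sin^2(\lambda x)/(\pi\lambda x^2)$ with a small $\lambda\in(0,1/2]$.
Since $\Fc f_0(\omega)=(1-|\omega|/(2\lambda))_+$, we have $|f_0|_s\leq\sqrt\lambda$ for all $s>1/2$.
Hence a procedure that is adaptive at a radius $L\geq\sqrt\lambda$ has risk at most $n^{-1+o(1)}$ at $f_0$.

For a channel $Q$ let $Qu$ be the signed measure $\int Q(\cdot\mid x)u(x)\dd x$.
If $\int u=0$ and $u/f_0$ is bounded, put
\[
I_Q(u)=\int\Big(\frac{\dd Qu}{\dd Qf_0}\Big)^2\dd Qf_0,\qquad
I_n(u)=\frac1n\sum_{i=1}^n\sup_{z_1,\ldots,z_{i-1}}I_{Q_i(\cdot\mid\cdot,z_1,\ldots,z_{i-1})}(u).
\]
For a non-interactive protocol $I_n$ is a quadratic form.
The next result is a private version of the constrained risk argument of \cite{BL96,Tsy98}.

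\begin{proposition}\label{PROP:TWO}
Let $t_n$ stay in a compact subset of $\{f_0>0\}$ and assume that $\Eb_{f_0}[(T_n(t_n)-f_0(t_n))^2]\leq n^{-1+o(1)}$.
Let $g\in C_c^\infty(\R)$ satisfy $g(0)>0$ and $|g|_s+\sqrt\lambda<L$. For a sequence $\epsilon_n=n^{-1/2+o(1)}$ put
\begin{equation}\label{EQ:UN}
h_n=\epsilon_n^{2\gamma},\qquad u_n=g_{h_n}(\cdot-t_n)-f_0\int g .
\end{equation}
If $\limsup_n n\epsilon_n^2I_n(u_n)/\log n<4\gamma$, then $R_n(s,L;t_n)\geq(1-o(1))g(0)^2\epsilon_n^{2-4\gamma}$.
The same implication holds along any subsequence.
\end{proposition}

We combine this with two information bounds.
The first concerns one perturbation.
The second limits the information about all perturbations together, and is a trace bound of the type introduced in \cite{BCO20}.
The idea that resolution levels compete for such a budget was used for global losses in \cite{CCV25,LCH26}.
Here we need the exact size of the budget.

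\begin{lemma}\label{LEM:INFO}
\begin{enumerate}[(a)]
\item Let $g\in C_c^\infty(\R)$, $h_n\to0$ and $\beta_n=o(h_n)$. With the supremum taken over all $(\alpha,\beta_n)$-private channels,
\[
\limsup_{n\to\infty}\sup_QI_Q\Big(g_{h_n}-f_0\int g\Big)\leq\tn g^2 .
\]
\item Let $Q$ be $(\alpha,\beta)$-private with $\beta<1$, and put $M=Qf_0$. There is a measurable function $\zeta$ with $|\zeta|\leq\rho$ and
\[
\iint\zeta(z,x)^2f_0(x)\,\dd x\,M(\dd z)\leq\kappa+2\rho^3\sqrt\beta
\]
such that, whenever $\int u=0$ and $u/f_0$ is bounded,
\[
\Big\|\frac{\dd Qu}{\dd M}-\int\zeta(\cdot,x)u(x)\dd x\Big\|_{L^2(M)}^2\leq\beta\|u\|_1\|u/f_0\|_\infty .
\]
\end{enumerate}
\end{lemma}

\section{Adaptation to unknown smoothness}\label{SEC:ADAPTATION}

\subsection{An oracle inequality}

Fix $\delta\in(0,1/4)$ and $0<\gamma_-<\gamma_+<1/2$, and let
\[
\Hc_n=\{h\geq n^{-\gamma_+}:h=(1+\delta)^{-j}n^{-\gamma_-},\ j=0,1,2,\ldots\}.
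\]
Given numbers $y_h$ and radii $\tau_h\geq0$ for $h\in\Hc_n$, define $\Proj(y,\tau)$ as follows.
Start from the value $y_h$ at the largest bandwidth.
Go through $\Hc_n$ in decreasing order, and at each $h$ replace the current value by the nearest point of $[y_h-\tau_h,y_h+\tau_h]$.
This rule is a variant of Lepski's method \cite{LS97} and of the intersection of confidence intervals \cite{GN97}.

Assume that each $\fhat_h(t)$, $h\in\Hc_n$, is an average of at least $n/2$ i.i.d.\ variables with mean $f_h(t)$ and absolute value at most $C\ell_n/h$, and that
\begin{equation}\label{EQ:V}
\Var\fhat_h(t)\leq v^2(h):=\frac{\ell_n\,\sigma^2(\gamma_h)}{nh^2}.
\end{equation}
Here $1\leq\ell_n\leq\log n$, and $\sigma$ is continuous and positive on $[\gamma_-,\gamma_+]$.
The kernel may depend on $h$. Put $\tau_h=2v(h)\sqrt{\log(1/h)}$.

\begin{proposition}\label{PROP:ORACLE}
Under these assumptions, for all $h\in\Hc_n$,
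\begin{equation}\label{EQ:EXCESS}
\Eb\big[(|\fhat_h(t)-f_h(t)|-\tau_h)_+^2\big]\leq C\log^3n/n,
\end{equation}
and $T_n(t)=\Proj(\fhat(t),\tau)$ satisfies
\[
\Eb[(T_n(t)-f(t))^2]^{1/2}\leq\min_{h\in\Hc_n}\Big\{\max_{\eta\in\Hc_n,\,\eta\leq h}|f_\eta(t)-f(t)|+\tau_h+v(h)\Big\}+\frac{C\log^2n}{\sqrt n}.
\]
\end{proposition}

\subsection{One release for all points}

For a function $w$ on $(0,1/2)$ with $w(\gamma)>0$, define
\[
\phi_n^2(s,L,w)=\frac{\gamma}{\sin(2\pi\gamma)}\Big(\frac{L^2}{2\gamma}\Big)^{2\gamma}
\Big(\frac{4}{\pi(2s-1)\,w(\gamma)}\cdot\frac{\log^2n}{n\sinh^2(\alpha/2)}\Big)^{1-2\gamma},
\]
and consider the property
\begin{equation}\label{EQ:PROFILE}
\limsup_{n\to\infty}\frac{\overline R_n(s,L)}{\phi_n^2(s,L,w)}\leq1 .
\end{equation}

\begin{theorem}\label{THM:ALL}
Let $\alpha>0$.
\begin{enumerate}[(i)]
\item Let $w\colon(0,1/2)\to(0,\infty)$ be continuous with $\int_0^{1/2}w\leq1$.
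There is a non-interactive $(\alpha,0)$-private procedure that satisfies \eqref{EQ:PROFILE} for all $s>1/2$ and $L>0$, locally uniformly in $(s,L)$.
\item Let $w\colon(0,1/2)\to[0,\infty)$ be measurable, $L>0$ and $\beta_n=O(n^{-1/2})$.
Suppose that a non-interactive $(\alpha,\beta_n)$-private procedure is adaptive at radius $L$ and satisfies \eqref{EQ:PROFILE} for every $s$ with $w(\gamma(s))>0$.
Then $\int_0^{1/2}w\leq1$.
\end{enumerate}
\end{theorem}

Thus, for positive continuous $w$, the bounds $\phi_n^2(s,L,w)$ are simultaneously attainable if and only if $\int w\leq1$.
The procedure in (i) consists of the release \eqref{EQ:PHASE} and the rule $\Proj$.

\begin{remark}
No procedure is best for all $s$, since a gain on one range of smoothness has to be paid for on another.
Taking for $w$ a large multiple of an indicator in (ii) shows that no adaptive non-interactive procedure has $\overline R_n(s,L)=o((\log^2n/n)^{1-2\gamma})$ on a set of $s$ of positive measure.
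Under pure privacy this remains true when $t$ ranges only over a bounded interval; see the end of Appendix~\ref{APP:ALL:LOWER}.
\end{remark}

\subsection{A point fixed in advance}

With $G_\alpha$ from \eqref{EQ:GN}, put
\[
\psi_n^2(s,L)=G_\alpha^2(s)\,L^{4\gamma}\Big(\frac{4\gamma\log n}{n}\Big)^{1-2\gamma}.
\]

\begin{theorem}\label{THM:ONE}
Let $\alpha>0$ and $t\in\R$.
\begin{enumerate}[(i)]
\item There is a sequentially interactive $(\alpha,0)$-private procedure with two rounds such that
$\limsup_nR_n(s,L;t)/\psi_n^2(s,L)\leq1$ for all $s>1/2$ and $L>0$, locally uniformly in $(s,L)$.
\item Let $\beta_n=O(n^{-1/2})$.
Every sequentially interactive $(\alpha,\beta_n)$-private procedure that is adaptive at radius $L$ satisfies
$\liminf_nR_n(s,L;t)/\psi_n^2(s,L)\geq1$ for all $s>1/2$.
\end{enumerate}
\end{theorem}

In the first round a small fraction of the data holders is used to select a kernel and a bandwidth.
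The others then apply the channel of Proposition~\ref{PROP:RR}.
A two-step design was used for parametric efficiency in \cite{Ste24}.
The new difficulty is that a wrong selection can increase the error by a power of $n$, so it is not enough to select correctly with probability tending to one.

\begin{example}
Let $s=1$. For $g\in C_c^\infty(\R)$ with $g(0)>0$,
\[
2g(0)^{3/2}\leq\tfrac32\int g_+^{1/2}|g'|\leq\tfrac32\Big(\int g_+\Big)^{1/2}|g|_1,\qquad \tn g\geq2\sqrt\kappa\int g_+ .
\]
All three inequalities are equalities for $(1-|x|)_+^2$, which can be approximated by mollification.
Hence $G_\alpha^3(1)=9/(32\sqrt\kappa)$. With $w\equiv2$, the two theorems give
\[
\psi_n^2=\Big(\frac{27L^4\log n}{256\,n\sinh^2(\alpha/2)}\Big)^{1/3},\qquad
\phi_n^2=\Big(\frac{4L^4\log^2n}{9\sqrt3\,\pi\,n\sinh^2(\alpha/2)}\Big)^{1/3}.
\]
\end{example}

No non-interactive procedure has the property in Theorem~\ref{THM:ONE}(i). More precisely, efficiency at one radius rules out efficiency at large radii.

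\begin{proposition}\label{PROP:GAP}
Let $\beta_n=O(n^{-1/2})$.
Suppose that a non-interactive $(\alpha,\beta_n)$-private procedure is adaptive at radius $L$ and that $\limsup_nR_n(s,L;t)/\psi_n^2(s,L)\leq1$ for some $s>1/2$.
Then there is $c'>0$ such that
\[
\liminf_{n\to\infty}\frac{R_n(s,L';t)}{\psi_n^2(s,L')}\geq c'(L')^{2-4\gamma}\qquad\text{for all }L'>0 .
\]
\end{proposition}

\begin{remark}
The exponent in the condition on $\beta_n$ marks a change in the problem itself.
Publishing $X_i$ with probability $\beta_n$, and nothing otherwise, satisfies \eqref{EQ:DP}; compare \cite{Kro21}.
For $\beta_n=n^{-b}$ with $b<1/2$, an ordinary kernel estimator then has risk of order $n^{-(1-b)(2s-1)/(2s)}$.
This is smaller than $n^{-(1-2\gamma)}$ by a power of $n$ whenever $\gamma(s)>b$.
\end{remark}

\section{Discussion}

The squared logarithm in Theorem~\ref{THM:ALL} has two sources.
One factor is the classical price of pointwise adaptation.
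The other arises because a release for all points has to spread the information $\kappa$ over about $\log n$ frequency bands.
At a known point, different scales can be observed on disjoint sets, and the second factor disappears.

Two combinations are not settled here.
For non-interactive protocols at a known point, Proposition~\ref{PROP:GAP} excludes the constants of Theorem~\ref{THM:ONE}, but we have not determined the attainable ones.
For releases that serve all points, we do not know whether interaction removes the second logarithm.
Our results are asymptotic with $\alpha$ fixed, and the kernels in Theorem~\ref{THM:ONE} come from a duality argument, so the design of good finite-sample versions also remains open.

\appendix

\section{Proofs of Section~\ref{SEC:PRIVACY}}

\subsection{Proof of Proposition~\ref{PROP:PHASE}}

Given $X_i=x$, the output has density $p_n(\omega)q(\vartheta-\omega x)/(2\pi)$.
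Privacy follows from $\max q=\rho\min q$.
The averages of $q$ and $q^2$ over a period are $1$ and $(1+\rho)^2/(4\rho)=1+\kappa$, so Parseval's identity gives $\kappa_m\uparrow\kappa$.
Since $q$ is even,
\begin{equation}\label{EQ:COS}
\Eb[\cos(k(\Theta_i-\omega t))\mid X_i=x,\Omega_i=\omega]=q_k\cos(k\omega(x-t)).
\end{equation}
The function $\Fc K(hk\,\cdot)$ vanishes beyond $\sqrt n-1$. Therefore
\[
\Eb[Z_{i,h}(t)\mid X_i=x]=\frac2{\kappa_m}\sum_{k=1}^mq_k^2\cdot\frac1\pi\int_0^\infty\Fc K(hk\omega)\cos(k\omega(x-t))\,k\,\dd\omega=K_h(x-t).
\]

\subsection{Proof of Lemma~\ref{LEM:NORM}}

If $(U,V)$ is admissible and $0\leq\theta\leq1$, then $(1+\theta(U-1),V)$ is admissible.
Thus $N(\theta a,b)\leq N(a,b)$, and the same holds in the second argument.
Moreover $N$ is a supremum of seminorms and $(g+\tilde g)_\pm\leq g_\pm+\tilde g_\pm$, which gives the triangle inequality.
Homogeneity and equivalence to $\|\cdot\|_1$ follow from the formula, which we now prove.

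We maximize $\Eb(a(U-1)-b(V-1))^2$.
By convexity we may assume that $(U,V)$ takes values in the vertices of $\mathsf H$.
After subtracting $(1,1)$ and dividing by $\rho-1$, these are $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)$ and the three points $-e_j/\rho$.
The problem is now a linear programme.
Its extreme points are centred laws on affinely independent sets of vertices, and there are five of them.

The pairs $\{e_j,-e_j/\rho\}$ give the values $a^2/\rho$, $b^2/\rho$ and $(a-b)^2/\rho$.
The triple $\{e_1,e_2,-e_3/\rho\}$ has weights $(1,1,\rho)/(\rho+2)$ and gives the third value in the statement.
The triple $\{-e_1/\rho,-e_2/\rho,e_3\}$ has weights $(\rho,\rho,1)/(2\rho+1)$ and gives
\[
\frac{(a^2+b^2)/\rho+(a-b)^2}{2\rho+1}\leq\frac{2+\rho}{2\rho+1}\cdot\frac{\max(a,b)^2}{\rho}\leq\frac{\max(a,b)^2}{\rho}.
\]
Since $|a-b|\leq\max(a,b)$, the formula follows.

\subsection{Proof of Proposition~\ref{PROP:RR}}

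Put $k_\pm=\|K_\pm\|_\infty$, and change $K$ on a null set so that $-k_-\leq K\leq k_+$ everywhere.
Test $K$ against functions concentrated where it is close to $k_+$ and $-k_-$. This gives
\begin{equation}\label{EQ:SUPPORT}
ak_++bk_-\leq N(a,b)\qquad\text{for all }a,b\geq0 .
\end{equation}
If $k_+$ or $k_-$ is zero, use test functions of one sign and the monotonicity of $N$.

Let $\mathcal C$ be the set of points $(\Eb[YU],-\Eb[YV])$, where $(U,V)$ has an admissible law $P$ on the vertices of $\mathsf H$ and $Y$ is a function of the vertex with $\Eb Y=0$ and $\Eb Y^2\leq1$.
In the variables $P$ and $\nu=YP$, the last constraint reads $\sum\nu^2/P\leq1$, which is closed and convex.
All other constraints are linear, so $\mathcal C$ is compact and convex.
By the Cauchy--Schwarz inequality its support function equals $N$ on $[0,\infty)^2$.
By \eqref{EQ:SUPPORT}, the point $(k_+,k_-)$ cannot be separated from $\mathcal C-[0,\infty)^2$.
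Hence there are $P$ and $Y$ with $k_+':=\Eb[YU]\geq k_+$ and $k_-':=-\Eb[YV]\geq k_-$.

Given $X=x$, put $y=(x-t)/h$ and draw a vertex from the law with $P$-density
\[
1+\frac{K_+(y)}{k_+'}(U-1)+\frac{K_-(y)}{k_-'}(V-1),\qquad 0/0:=0 .
\]
Publish $Z=Y/h$.
At each vertex this density is a convex combination of $1$, $U$ and $V$, so the channel is $(\alpha,0)$-private.
The mean of $Y$ is $K_+(y)-K_-(y)$.
The density equals one if $K(y)=0$ and never exceeds $\rho$, which gives the bound on the second moment.

\section{Proofs of Section~\ref{SEC:MINIMAX}}

\subsection{Proof of Proposition~\ref{PROP:VAR}}

Only frequencies $\omega\leq m/h$ contribute, and there $1/p_n(\omega)\leq C\log n/h$.
This proves the first bound.
By \eqref{EQ:COS} and $|q_j|\leq1$, for $k,l\leq m$,
\[
\Eb_f[\cos(k(\Theta_i-\omega t))\cos(l(\Theta_i-\omega t))\mid\Omega_i=\omega]=\tfrac12\1_{\{k=l\}}+O\Big(\sum_{j=1}^{2m}|\Fc f(j\omega)|\Big).
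\]
Since $\int_0^{m/h}|\Fc f(j\omega)|\dd\omega\leq C\|f\|_2h^{-1/2}$, the remainder contributes $O(h^{-3/2}\log n)$ to the second moment.
After the substitution $y=hk\omega$, the main term equals
\[
\frac{2\log n}{\pi^2\kappa_m^2h^2}\sum_{k=1}^mq_k^2\int_0^m\frac{\Fc K(y)^2\,(y+kh)}{w(\log(1+y/(kh))/\log n)}\,\dd y .
\]
For $y\geq1/\log n$ the argument of $w$ is $\gamma_h+O(\log\log n/\log n)$, and smaller $y$ contribute $o(1)$.
Each integral is therefore $\pi|K|_{1/2}^2/w(\gamma_h)+o(1)$, and the claim follows.

\subsection{Proof of Lemma~\ref{LEM:KERNEL:ALL}}

Let $p=2s+1$. The substitution $y=\omega^p$, the beta integral and the reflection formula give
\[
\int_0^\infty\!\frac{\omega\,\dd\omega}{1+\omega^p}=\pi J,\quad
\int_0^\infty\!\frac{\omega^{p+1}\dd\omega}{(1+\omega^p)^2}=2\gamma\pi J,\quad
\int_0^\infty\!\frac{\omega\,\dd\omega}{(1+\omega^p)^2}=(1-2\gamma)\pi J .
\]
This proves the identities for $K^s$.
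It also shows that the function with $\Fc g(\omega)=|\omega|/(1+|\omega|^p)$ has $g(0)=J$, $|g|_s^2=2\gamma J$ and $|g|_{-1/2}^2=(1-2\gamma)J$.
Hence $g(0)=G(s)|g|_s^{2\gamma}|g|_{-1/2}^{1-2\gamma}$.
This identity is invariant under $g\mapsto Ag(\cdot/h)$, so a rescaled $g$ satisfies the three strict inequalities.

Finally, $g=\Psi'$ for a real function $\Psi$ in the Sobolev space $H^{s+1}(\R)$, because $|\Fc g(\omega)/\omega|\leq C/(1+|\omega|^p)$ and $s>1/2$.
The quantities $\Psi'(0)$, $|\Psi'|_s$ and $|\Psi'|_{-1/2}$ are continuous on $H^{s+1}(\R)$.
Approximating $\Psi$ by functions in $C_c^\infty(\R)$ completes the proof.

\subsection{Proof of Lemma~\ref{LEM:KERNEL:ONE}}

Write $B=B_\alpha(s)$.
By \eqref{EQ:GN} and the weighted inequality of arithmetic and geometric means, $g(0)\leq\tn g+B|g|_s$ on $C_c^\infty(\R)$.
By the Hahn--Banach theorem, the functional $(g,g)\mapsto g(0)$ extends to a linear functional of pairs $(g,\tilde g)$ that is dominated by $\tn g+B|\tilde g|_s$.
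This gives $K_0\in L^\infty(\R)$ with $\tn{K_0}_\ast\leq1$ such that $D=\delta_0-K_0$ satisfies $|D(g)|\leq B|g|_s$, where $\delta_0$ is the Dirac mass.
The bound extends to Schwartz functions.
By the Riesz representation theorem, $\Fc D=1-\Fc K_0$ is a function and $b_s(K_0)\leq B$.
We modify $K_0$ in three steps, each of which increases $\tn\cdot_\ast$ and $b_s$ by an arbitrarily small amount.

\emph{Step 1.}
Take an even Schwartz function $\Phi$ with $0\leq\Fc\Phi\leq1$ and $\Fc\Phi=1$ near zero, and put $K_1=K_0+D\ast\Phi_R$.
Then $\|D\ast\Phi_R\|_\infty\leq B|\Phi_R|_s\to0$ as $R\to\infty$.
Moreover $1-\Fc K_1=(1-\Fc\Phi(R\,\cdot))\Fc D$ vanishes near zero, and $b_s(K_1)\leq B$.

\emph{Step 2.}
Take a Schwartz function $\chi$ with $0\leq\chi\leq1$, $\chi(0)=1$ and $\Fc\chi$ compactly supported, and put $K_2=\chi(\epsilon\,\cdot)K_1$.
Monotonicity of $N$ gives $\tn{K_2}_\ast\leq\tn{K_1}_\ast$.
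The function $1-\Fc K_2$ is a mollification of $1-\Fc K_1$, so for small $\epsilon$ it vanishes on a fixed neighbourhood of zero.
Outside this neighbourhood the weight $|\omega|^{-2s}$ is comparable to $(1+|\omega|)^{-2s}$, for which mollifications converge in weighted $L^2$.
Thus $b_s(K_2)\to b_s(K_1)$ as $\epsilon\to0$.
The kernel $K_2$ decreases rapidly and $\Fc K_2=1$ near zero, so $\int K_2=1$ and all higher moments vanish.

\emph{Step 3.}
Restrict $K_2$ to $\{\epsilon'\leq|x|\leq1/\epsilon'\}$, and add on $[1,2]$ the polynomial of degree at most $m$ that restores the moments of orders $0,\ldots,m$. Call the result $K_3$.
The restriction does not increase $\tn\cdot_\ast$, and the polynomial tends to zero uniformly as $\epsilon'\to0$.
Since $\int(1+|x|)^{m+1}|K_3-K_2|\dd x\to0$, Taylor's formula gives
\[
|\Fc K_3(\omega)-\Fc K_2(\omega)|\leq o(1)\min(1,|\omega|^{m+1}).
\]
Hence $b_s(K_3)\to b_s(K_2)$.

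Finally take $K=K_3(\cdot/a)/a$ with $a=\max(1,\tn{K_3}_\ast)$.
This divides $\tn\cdot_\ast$ by $a$ and multiplies $b_s$ by $a^{s-1/2}$, which is arbitrarily close to one.

\subsection{Proof of Proposition~\ref{PROP:TWO}}

Put $f_1=f_0+\epsilon_nu_n$.
We have $\|f_1/f_0-1\|_\infty=O(\epsilon_n^{1-2\gamma})$ and $\epsilon_n|g_{h_n}|_s=|g|_s$, so $f_1\in\Sc(s,L)$ for large $n$. Also
\[
\Delta_n:=f_1(t_n)-f_0(t_n)\sim g(0)\epsilon_n^{1-2\gamma}=n^{\gamma-1/2+o(1)} .
\]
Let $\Pb_0$ and $\Pb_1$ be the laws of the outputs under $f_0$ and $f_1$.
Their log-likelihood ratio is $\Lambda=\sum_i\log(1+\xi_i)$, where $1+\xi_i$ is the conditional likelihood ratio of $Z_i$ given the past.
We have $|\xi_i|\leq\|f_1/f_0-1\|_\infty\to0$.
Under $\Pb_0$ the $\xi_i$ are conditionally centred, and their conditional variances $\chi_i^2$ satisfy $\sum_i\chi_i^2\leq n\epsilon_n^2I_n(u_n)$.

By Taylor's formula, under $\Pb_1$ the variable $\log(1+\xi_i)$ has conditional mean $(1/2+o(1))\chi_i^2$ and conditional second moment at most $2\chi_i^2$.
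Choose $d<2\gamma$ with $\limsup_n n\epsilon_n^2I_n(u_n)/\log n<2d$.
The martingale part of $\Lambda$ has variance $O(\log n)$, so Chebyshev's inequality gives $\Pb_1(\Lambda>d\log n)\to0$.

Let $A=\{|T_n(t_n)-f_0(t_n)|>\Delta_n/\log n\}$. Markov's inequality gives $\Pb_0(A)\leq n^{-2\gamma+o(1)}$. Thus
\[
\Pb_1(A)\leq n^d\,\Pb_0(A)+\Pb_1(\Lambda>d\log n)\to0 .
\]
Outside $A$ we have $|T_n(t_n)-f_1(t_n)|\geq(1-1/\log n)\Delta_n$, which proves the claim.

\subsection{Proof of Lemma~\ref{LEM:INFO}}

\emph{Part (a).}
Take any sequence of $(\alpha,\beta_n)$-private channels $Q$. Put $a=\int g_+$ and $b=\int g_-$.
Let $U$ and $V$ be the $Qf_0$-densities of the output laws for the input densities $(g_{h_n})_+/a$ and $(g_{h_n})_-/b$, with $U=1$ if $a=0$ and $V=1$ if $b=0$.
With expectations under $Qf_0$, the quantity to be bounded is $\Eb(a(U-1)-b(V-1))^2$.

We have $\Eb U=\Eb V=1$ and $0\leq U,V\leq C/h_n$.
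Integrating \eqref{EQ:DP} over both inputs gives $\Eb(Y-\rho Y')_+\leq\beta_n$ for all $Y,Y'\in\{1,U,V\}$.
The distance from $(U,V)$ to the polygon $\mathsf H$ is at most a constant times the sum of these positive parts.
It is also at most $C/h_n$.
So the nearest point $(U',V')$ of $\mathsf H$ satisfies $\Eb|(U,V)-(U',V')|^2\leq C\beta_n/h_n\to0$.
The laws of $(U',V')$ live on a compact set, and each of their weak limit points is admissible.
The claim now follows from the definition of $N$.

\smallskip
\emph{Part (b).}
Let $P(\dd x,\dd z)=f_0(x)\dd x\,Q(\dd z\mid x)$ and $P^\otimes=f_0(x)\dd x\otimes M$.
Let $r^\ast$ be the $P^\otimes$-density of the absolutely continuous part of $P$, set to $\infty$ on a $P^\otimes$-null set that carries the singular part.
Put $r=\min(r^\ast,\rho)$ and $\nu=P-rP^\otimes$.
Then $0\leq\nu\leq P$, and $\nu$ is the restriction of $P-\rho P^\otimes$ to $\{r^\ast>\rho\}$.
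By \eqref{EQ:DP}, $Q(A\mid x)-\rho M(A)\leq\beta$ for all $A$ and $x$.
Hence the first marginal of $\nu$ is at most $\beta f_0(x)\dd x$.

Define $\zeta(z,x)=r(z,x)-\int r(z,y)f_0(y)\dd y$.
Since $\int u=0$, the difference in the last display of the lemma is the $M$-density of $\int(u/f_0)(x)\,\nu(\dd x,\cdot)$.
This density is bounded by $\|u/f_0\|_\infty$, and its $L^1(M)$-norm is at most $\beta\|u\|_1$.
The last display follows.

It remains to bound the second moment of $\zeta$.
Let $X,X'$ be independent with density $f_0$. For fixed $z$ put $Y=r(z,X)$ and $d(z)=\Eb(Y-\rho r(z,X'))_+$.
Consider the sets $A_{x,x'}=\{z:r(z,x)>\rho r(z,x')\}$.
On such a set $r(z,x')<\rho$, and $P=rP^\otimes$ on $\{r<\rho\}$. Therefore
\begin{align*}
\Eb\int_{A_{X,X'}}r(z,X)M(\dd z)&\leq\Eb\,Q(A_{X,X'}\mid X)\\
&\leq\rho\,\Eb\,Q(A_{X,X'}\mid X')+\beta=\rho\,\Eb\int_{A_{X,X'}}r(z,X')M(\dd z)+\beta .
\end{align*}
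This says that $\int d\,\dd M\leq\beta$.

Fix $p\in(0,1)$ and let $c$ be a $p$-quantile of $Y$, so that $\Pb(Y<c)\leq p\leq\Pb(Y\leq c)$.
Then $\Eb(Y-\rho c)_+\leq d(z)/p$. Since $0\leq Y,c\leq\rho$,
\[
(Y-c)(Y-\rho c)\leq\rho^3\1_{\{Y<c\}}+\rho(Y-\rho c)_+ .
\]
Take expectations and use $(1+\rho)c\,\Eb Y-\rho c^2\leq(1+\kappa)(\Eb Y)^2$. This yields
\[
\Var Y\leq\kappa(\Eb Y)^2+\rho^3p+\rho\,d(z)/p .
\]
We have $\Eb Y\leq1$ for $M$-almost every $z$, because $rP^\otimes\leq P$.
Integrate over $z$ and choose $p=\sqrt\beta$, or let $p\to0$ if $\beta=0$.

\section{Proofs of Section~\ref{SEC:ADAPTATION}}

\subsection{Proof of Proposition~\ref{PROP:ORACLE}}

Let $x'$ be the projection of $x$ onto $[y-\tau,y+\tau]$.
For any $\theta\in\R$, the point $x'$ lies between $x$ and the projection of $\theta$. Hence
\begin{equation}\label{EQ:STEP}
|x'-\theta|\leq|y-\theta|+\tau\qquad\text{and}\qquad|x'-\theta|\leq\max\{|x-\theta|,\,|y-\theta|-\tau\}.
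\end{equation}
Use the first inequality at the bandwidth $h$ and the second at all smaller ones. We obtain
\begin{equation}\label{EQ:PROJ}
|\Proj(y,\tau)-\theta|\leq\max\Big\{|y_h-\theta|+\tau_h,\ \max_{\eta<h}(|y_\eta-\theta|-\tau_\eta)\Big\}.
\end{equation}

Put $\xi_h=\fhat_h(t)-f_h(t)$. Since $\ell_n/(nh)\leq Cv(h)\sqrt{\log n/n}$, Lemma~\ref{LEM:BERNSTEIN} gives
\[
\Pb(|\xi_h|>xv(h))\leq2\exp\Big(-\frac{x^2}{2+Cx\sqrt{\log n/n}}\Big)\leq Ce^{-x^2/2},\qquad0\leq x\leq\log n .
\]
In particular $\Pb(|\xi_h|>\tau_h)\leq Ch^2$. Splitting at $|\xi_h|=v(h)\log n$, we find
\[
\Eb(|\xi_h|-\tau_h)_+^2\leq Ch^2v^2(h)\log^2n+C(\ell_n/h)^2e^{-(\log n)^2/2}\leq C\log^3n/n .
\]
This is \eqref{EQ:EXCESS}. By \eqref{EQ:PROJ},
\[
|T_n(t)-f(t)|\leq\max_{\eta\leq h}|f_\eta(t)-f(t)|+\tau_h+|\xi_h|+\max_\eta(|\xi_\eta|-\tau_\eta)_+ .
\]
Take $L^2$-norms and use $\#\Hc_n=O(\log n)$.

\subsection{Calibration of the oracle bandwidth}\label{APP:CAL}

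For both upper bounds it suffices to treat a compact set $\Kc$ of pairs $(s,L)$.
For each $\delta$ we construct a procedure whose normalized risk is at most $1+O(\delta)+o(1)$ uniformly on $\Kc$.
This is enough by a diagonal argument.
Indeed, take an exhausting sequence $\Kc_j$, procedures with normalized risk at most $1+1/j$ on $\Kc_j$ for $n\geq n_j$, where $n_j\uparrow\infty$, and use the $j$-th procedure for $n_j\leq n<n_{j+1}$.

Fix $\Kc$ and $\delta$, and choose $\gamma_\pm$ with $\gamma_-<\gamma(s)<\gamma_+$ on $\Kc$.
In the proofs of the upper bounds, constants and $o(1)$ terms are uniform in $(s,L)\in\Kc$, $f\in\Sc(s,L)$ and $t$.
Let $K^{(h)}$ be the kernel used at the bandwidth $h$.
We shall arrange that, for some $\epsilon_0>0$ and some function $B$ that is bounded and bounded away from zero,
\begin{equation}\label{EQ:B}
b_s(K^{(h)})\leq C\ \text{ for all }h\in\Hc_n,\qquad b_s(K^{(h)})\leq(1+\delta)B(s)\ \text{ if }|\gamma_h-\gamma(s)|\leq\epsilon_0 .
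\end{equation}
With $e_n=2\sigma(\gamma)\sqrt{\gamma\ell_n\log n/n}$, define
\[
r_n=\min_{h>0}\Big\{LB(s)h^{s-1/2}+\frac{e_n}h\Big\}=\Big(\frac{LB(s)}{2\gamma}\Big)^{2\gamma}\Big(\frac{e_n}{1-2\gamma}\Big)^{1-2\gamma}.
\]
The minimizer is $n^{-\gamma+o(1)}$, and there the two terms equal $2\gamma r_n$ and $(1-2\gamma)r_n$.
Let $\hast$ be the largest grid point not exceeding it.
By continuity of $\sigma$, we have $\tau_{\hast}\leq(1+\delta+o(1))(1-2\gamma)r_n$.
Consider $\eta\leq\hast$.
If $\gamma_\eta\leq\gamma+\epsilon_0$, the bias at $\eta$ is at most $(1+\delta)2\gamma r_n$ by \eqref{EQ:BIAS} and \eqref{EQ:B}.
Otherwise $\eta/\hast\leq n^{-\epsilon_0+o(1)}$ and the bias is $o(r_n)$. Thus
\begin{equation}\label{EQ:CAL}
\max_{\eta\leq\hast}|f_\eta(t)-f(t)|+\tau_{\hast}\leq(1+\delta+o(1))r_n,\qquad\tau_{\hast}\asymp(\hast)^{s-1/2}\asymp r_n .
\end{equation}
Note also that $v(h)=o(\tau_h)$ uniformly on $\Hc_n$, and that $\log^2n/\sqrt n=o(r_n)$.

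\subsection{Proof of Theorem~\ref{THM:ALL}(i)}

Since $\int_{\gamma_-}^{\gamma_+}w<1$, we can change $w$ outside $[\gamma_-,\gamma_+]$ into a continuous, strictly positive probability density on $[0,1/2]$.
We use this density in \eqref{EQ:PHASE}.

Define $K^{s,m}$ by letting its Fourier transform equal $1$ for $|\omega|\leq1/m$, equal $\Fc K^s$ for $1/m<|\omega|\leq m$, and vanish elsewhere.
By Lemma~\ref{LEM:KERNEL:ALL},
\[
b_s^2(K^{s,m})\leq2\gamma J+\frac{m^{1-2s}}{\pi(2s-1)},\qquad|K^{s,m}|_{1/2}^2\leq(1-2\gamma)J+m^{-2}.
\]
Fix $m$ so large that, for all $\gamma\in[\gamma_-,\gamma_+]$,
\[
b_s(K^{s,m})\leq(1+\delta/2)\sqrt{2\gamma J},\qquad|K^{s,m}|_{1/2}^2/\kappa_m\leq(1+\delta/2)(1-2\gamma)J/\kappa .
\]
Let $K^{(h)}=K^{s',m}$, where $\gamma(s')=\gamma_h$, and put $\fhat_h(t)=n^{-1}\sum_iZ_{i,h}(t)$.
The function $(s,s')\mapsto b_s(K^{s',m})$ is finite and continuous, so \eqref{EQ:B} holds with $B(s)=\sqrt{2\gamma J}$.
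By Propositions~\ref{PROP:PHASE} and~\ref{PROP:VAR}, the assumptions of Proposition~\ref{PROP:ORACLE} hold for large $n$ with
\[
\ell_n=\log n,\qquad\sigma^2(\gamma)=\frac{(1+\delta)(1-2\gamma)J}{\pi\kappa w(\gamma)} .
\]
For these values $r_n^2=(1+\delta)^{1-2\gamma}\phi_n^2(s,L,w)$, since $\gamma/(1-2\gamma)=1/(2s-1)$.
Proposition~\ref{PROP:ORACLE} and \eqref{EQ:CAL} give $\overline R_n(s,L)\leq((1+\delta)^3+o(1))\phi_n^2(s,L,w)$.

\subsection{Proof of Theorem~\ref{THM:ALL}(ii)}\label{APP:ALL:LOWER}

Fix $\theta\in(0,1)$ and put $\epsilon_n=\log n/\sqrt n$. Then $\phi_n=c(\gamma)\epsilon_n^{1-2\gamma}$, where
\[
c(\gamma)=G(s)L^{2\gamma}\Big(\frac{4\gamma}{\pi\kappa w(\gamma)}\Big)^{(1-2\gamma)/2}.
\]

\emph{Choice of the perturbations.}
If $w(\gamma)>0$, Lemma~\ref{LEM:KERNEL:ALL} provides $g\in C_c^\infty(\R)$ with $\int g=0$ and
\begin{equation}\label{EQ:G}
|g|_s<L,\qquad\theta\pi\kappa w(\gamma)|g|_{-1/2}^2<4\gamma,\qquad g(0)>c(\gamma).
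\end{equation}
On a compact subset of $\{w>0\}$ on which $w$ is continuous, these conditions are relatively open in $\gamma$.
By Lusin's theorem and inner regularity, it therefore suffices to prove the following.
If $A_1,\ldots,A_k$ are disjoint compact subsets of $\{w>0\}$, and $g^j$ satisfies \eqref{EQ:G} for all $\gamma\in A_j$, then $\theta^2\int_Aw\leq1$ for $A=\bigcup_jA_j$.
Letting $\theta\uparrow1$ then finishes the proof.

Choose $\lambda$ so small that $|g^j|_s+\sqrt\lambda<L$ on each $A_j$.
Choose a compact set $\Tf\subseteq\{f_0>0\}$ with $\int_\Tf f_0\geq\theta$.
For $\gamma\in A_j$ and $t\in\Tf$ put $h=\epsilon_n^{2\gamma}$ and $u_{t,\gamma}=g^j_h(\cdot-t)$.

\smallskip
\emph{Averaging over the point.}
Let $M_i$ and $\zeta_i$ be given by Lemma~\ref{LEM:INFO}(b) for the channel $Q_i$, and put $F_{i,z}=\zeta_i(z,\cdot)\sqrt{f_0}$.
By Plancherel's identity, the measure
\[
S_n(\dd\omega)=\frac1{2\pi n}\sum_{i=1}^n\int|\Fc F_{i,z}(\omega)|^2M_i(\dd z)\,\dd\omega
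\]
has total mass at most $\kappa+o(1)$.
The function $\sqrt{f_0}$ is Lipschitz and $|\zeta_i|\leq\rho$, so the same lemma gives
\[
f_0(t)I_{Q_i}(u_{t,\gamma})\leq\int\Big(\int F_{i,z}u_{t,\gamma}\Big)^2M_i(\dd z)+O\big(h+\sqrt{\beta_n/h}\big).
\]
The remainder is $o(1/\log n)$ uniformly in $i$, $t\in\Tf$ and $\gamma\in A$, because $A$ is compact in $(0,1/2)$.
Average over $i$, integrate over $t\in\Tf$, and apply Plancherel's identity in $t$. This yields
\begin{equation}\label{EQ:AVERAGE}
\theta\log n\,\inf_{t\in\Tf}I_n(u_{t,\gamma})\leq\pi|g^j|_{-1/2}^2\,a_n(\gamma)+o(1),\qquad\gamma\in A_j,
\end{equation}
where
\[
a_n(\gamma)=\frac{\log n}{\pi|g^j|_{-1/2}^2}\int|\Fc g^j(\epsilon_n^{2\gamma}\omega)|^2S_n(\dd\omega).
\]

\smallskip
\emph{The information needed at each smoothness.}
We claim that $\liminf_na_n(\gamma)\geq\theta^2\kappa w(\gamma)$ for every $\gamma\in A$.
Otherwise, by \eqref{EQ:AVERAGE} and \eqref{EQ:G}, there are a subsequence and points $t_n\in\Tf$ with
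\[
\frac{n\epsilon_n^2}{\log n}I_n(u_{t_n,\gamma})=\log n\cdot I_n(u_{t_n,\gamma})\leq\theta\pi\kappa w(\gamma)|g^j|_{-1/2}^2<4\gamma .
\]
Proposition~\ref{PROP:TWO} then gives $\overline R_n(s,L)\geq(1-o(1))g^j(0)^2\epsilon_n^{2-4\gamma}$ along this subsequence.
Since $g^j(0)>c(\gamma)$, this contradicts \eqref{EQ:PROFILE}.

\smallskip
\emph{Averaging over the smoothness.}
Let $\mu_j$ be the measure on $\R$ with density $|\Fc g^j(e^y)|^2/(\pi|g^j|_{-1/2}^2)$. It is a probability measure.
Put $\Lambda_n=\log(\epsilon_n^{-2})\sim\log n$.
The substitution $y=\log|\omega|-\gamma\Lambda_n$ gives
\[
\int_Aa_n(\gamma)\dd\gamma=\frac{\log n}{\Lambda_n}\int\sum_{j=1}^k\mu_j\big(\log|\omega|-\Lambda_nA_j\big)\,S_n(\dd\omega).
\]
For each $\omega\neq0$, the $k$ sets in the sum are at mutual distances of order $\log n$.
For large $n$, at most one of them meets $[-\sqrt{\log n},\sqrt{\log n}]$.
The sum is therefore at most $1+o(1)$, uniformly in $\omega$. By Fatou's lemma,
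\[
\theta^2\kappa\int_Aw\leq\liminf_{n\to\infty}\int_Aa_n\leq\kappa,
\]
as required.

\smallskip
\emph{Bounded intervals.}
Suppose that $\beta_n=0$ and that $t$ ranges only over a compact interval $\Tf$ of positive length.
Then $1+\zeta_i(\cdot,x)$ has $M_i$-mean one and takes values in $[1/\rho,\rho]$, so its variance is at most $(\rho-1)(1-1/\rho)=4\kappa$.
Restrict $F_{i,z}$ to a slightly larger interval $\Tf'$, on which $f_0>0$ for small $\lambda$.
Now $S_n$ has mass at most $4\kappa\int_{\Tf'}f_0$, and $\int_\Tf f_0$ replaces the factor $\theta$ in \eqref{EQ:AVERAGE}.
The same proof gives $\int w\leq4$.

\subsection{Proof of Theorem~\ref{THM:ONE}(i)}

We work in the setting of Appendix~\ref{APP:CAL} with $B=B_\alpha$, $\ell_n=1$ and $\sigma^2=1/(1-2\delta)$.
Then $r_n^2=(1-2\delta)^{-(1-2\gamma)}\psi_n^2(s,L)$.
The radii $\tau_h\asymp\sqrt{\log n/n}/h$ decrease in $h$.

\smallskip
\emph{The kernels.}
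Apply Lemma~\ref{LEM:KERNEL:ONE}, with one sufficiently large $m$, to every $s$ with $\gamma(s)\in[\gamma_-,\gamma_+]$.
Each kernel satisfies $|1-\Fc K(\omega)|\leq C\min(1,|\omega|^{m+1})$, so $b_s(K)$ is finite and continuous on this range of $s$.
Since $B_\alpha$ is lower semicontinuous, the inequality $b_s(K)<(1+\delta)B_\alpha(s)$ holds on a relatively open set.
A finite subcover and its Lebesgue number give kernels $K^{(h)}$, taken from a fixed finite family, that satisfy \eqref{EQ:B}.

\smallskip
\emph{The first round.}
The supports are compact and avoid the origin, so $\sum_{h\in\Hc_n}|K^{(h)}((x-t)/h)|\leq C'$ for all $x$ and $n$.
Each of the first $\lceil\delta n\rceil$ data holders publishes the vector $(K^{(h)}((X_i-t)/h))_{h\in\Hc_n}$, with independent Laplace noise of scale $2C'/\alpha$ added to each coordinate.
This channel is $(\alpha,0)$-private.
Let $\ftilde_h$ be the average of the coordinate $h$, divided by $h$, and define the events
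\[
E(x)=\{|\ftilde_h-f_h(t)|\leq x\tau_h\text{ for all }h\in\Hc_n\}.
\]
By Lemma~\ref{LEM:BERNSTEIN}, $\Pb(E(x)^{\mathsf c})\leq Cn^{-cx^2}\log n$ for $0\leq x\leq\sqrt{n/\log n}$.
Put $x_n=(\log n)^{-1/4}$ and fix a large constant $C_0$. Then
\begin{equation}\label{EQ:EVENTS}
\Pb(E(x_n)^{\mathsf c})\to0,\qquad\Pb(E(C_0)^{\mathsf c})=O(n^{-2}).
\end{equation}
By \eqref{EQ:CAL} there is a constant $C_1$ with $|f_\eta(t)-f(t)|\leq C_1\tau_{\hast}$ for all $\eta\leq\hast$. Define
\begin{align*}
\widehat\Hc&=\{h\in\Hc_n:|\ftilde_h-\ftilde_\eta|\leq2(C_0+C_1)\tau_\eta\text{ for all }\eta\in\Hc_n,\ \eta\leq h\},\\
T^0&=\ftilde_{\max\widehat\Hc},\qquad T^1=\Proj(\ftilde,x_n\tau).
\end{align*}
The set $\widehat\Hc$ contains the smallest grid point.
Let $\hhat$ be the largest minimizer of $|\ftilde_h-T^1|+\tau_h$ over $\widehat\Hc$.

\smallskip
\emph{The second round.}
The remaining data holders use the channel of Proposition~\ref{PROP:RR} with bandwidth $\hhat$ and kernel $K^{(\hhat)}$.
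Let $Y$ be the average of their outputs.
Given the first round, $Y$ has mean $f_{\hhat}(t)$ and variance at most $(1+O(\hhat))/((n-\lceil\delta n\rceil)\hhat^2)$.
For large $n$ it therefore satisfies \eqref{EQ:V} and \eqref{EQ:EXCESS} conditionally.
The estimator $T_n(t)$ is obtained by projecting $T^0$ onto $[Y-\tau_{\hhat},Y+\tau_{\hhat}]$ and then onto $[0,\log n]$.
For large $n$ the last projection does not increase the error.

\smallskip
\emph{Analysis on $E(C_0)$.}
For $\eta\leq\hast$ we have $|\ftilde_\eta-f(t)|\leq(C_0+C_1)\tau_\eta$. Hence $\hast\in\widehat\Hc$.
If $h\in\widehat\Hc$ and $h\geq\hast$, comparison with $\ftilde_{\hast}$ gives $|\ftilde_h-f(t)|\leq C\tau_{\hast}$, and so $|f_h(t)-f(t)|\leq C\tau_{\hast}$.
The latter bound also holds for $h\leq\hast$.
Thus $|T^0-f(t)|$ and $|f_{\hhat}(t)-f(t)|$ are both at most $Cr_n$.
By the second inequality in \eqref{EQ:STEP},
\[
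|T_n(t)-f(t)|\leq Cr_n+(|Y-f_{\hhat}(t)|-\tau_{\hhat})_+ .
\]
By \eqref{EQ:EXCESS}, the conditional mean squared error on $E(C_0)$ is at most $Cr_n^2$.

\smallskip
\emph{Analysis on $E(x_n)$.}
For large $n$ this event is contained in $E(C_0)$.
Apply \eqref{EQ:PROJ} with a grid point $h\asymp\sqrt{x_n}\,\hast$, which exists because $\gamma<\gamma_+$.
By \eqref{EQ:BIAS}, \eqref{EQ:B} and \eqref{EQ:CAL},
\[
|T^1-f(t)|\leq Ch^{s-1/2}+2x_n\tau_h=o(r_n).
\]
Since $\hast\in\widehat\Hc$, the definition of $\hhat$ gives
\[
|f_{\hhat}(t)-f(t)|+(1-x_n)\tau_{\hhat}\leq|f_{\hast}(t)-f(t)|+(1+x_n)\tau_{\hast}+o(r_n)\leq(1+\delta+o(1))r_n .
\]
By the first inequality in \eqref{EQ:STEP}, the conditional root mean squared error is at most
$|f_{\hhat}(t)-f(t)|+\tau_{\hhat}+v(\hhat)\leq(1+\delta+o(1))r_n$.

\smallskip
Combining the two cases with \eqref{EQ:EVENTS}, we obtain
\begin{align*}
\Eb_f[(T_n(t)-f(t))^2]&\leq(1+\delta+o(1))^2r_n^2+Cr_n^2\,\Pb(E(x_n)^{\mathsf c})+\log^2n\cdot\Pb(E(C_0)^{\mathsf c})\\
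&\leq\Big(\frac{(1+\delta)^2}{1-2\delta}+o(1)\Big)\psi_n^2(s,L).
\end{align*}

\subsection{Proof of Theorem~\ref{THM:ONE}(ii)}

By translation we may take $t=0$. Let $\epsilon_n=\sqrt{\log n/n}$.
Take $g\in C_c^\infty(\R)$ with $g(0)>0$, $|g|_s<L$ and $\tn g^2<4\gamma$, and choose $\lambda$ with $|g|_s+\sqrt\lambda<L$.
The bandwidth in \eqref{EQ:UN} satisfies $\beta_n=o(h_n)$, so Lemma~\ref{LEM:INFO}(a) gives $\limsup_nI_n(u_n)<4\gamma$.
By Proposition~\ref{PROP:TWO},
\[
\liminf_{n\to\infty}\epsilon_n^{-(2-4\gamma)}R_n(s,L;0)\geq g(0)^2 .
\]
By scaling, the supremum of $g(0)^2$ over these $g$ is $G_\alpha^2(s)L^{4\gamma}(4\gamma)^{1-2\gamma}$.

\subsection{Proof of Proposition~\ref{PROP:GAP}}

Take $t=0$ and $\epsilon_n=\sqrt{\log n/n}$, and put $c=G_\alpha(s)L^{2\gamma}(4\gamma)^{1/2-\gamma}$.
For every $\theta\in(0,1)$ there is $g\in C_c^\infty(\R)$ with
\[
|g|_s<L,\qquad\tn g^2\leq4\gamma+\theta,\qquad g(0)>c .
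\]
These functions are bounded in $\|\cdot\|_1$ and in $|\cdot|_s$. They are therefore bounded in $H^s(\R)$, and equicontinuous.
So there is $a>0$, independent of $\theta$, with $g\geq c/2$ on $[-a,a]$.
Fix $\tilde g\in C_c^\infty((-a,a))$ with $\int\tilde g=0$, $|\tilde g|\leq c/2$ and $\tilde g(0)>0$.
Adding $\pm\tilde g$ to $g$ changes neither $\int g_+$ nor $\int g_-$. Thus $\tn{g\pm\tilde g}=\tn g$.

Given $L'$, put $A=L'/(2|\tilde g|_s)$.
Choose $\theta$ with $A^2\theta<4\gamma$, then $g$ as above, and then $\lambda$ with $\sqrt\lambda<\min(L-|g|_s,L'/2)$.
Write $\mathcal I_n(g)=I_n(u_n)$ with $u_n$ from \eqref{EQ:UN}.
Since the protocol is non-interactive, $\mathcal I_n$ is a quadratic form.
We must have $\liminf_n\mathcal I_n(g)\geq4\gamma$, as otherwise Proposition~\ref{PROP:TWO} and $g(0)>c$ would contradict the assumption.
The parallelogram law and Lemma~\ref{LEM:INFO}(a) now give
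\[
\limsup_{n\to\infty}\mathcal I_n(\tilde g)=\limsup_{n\to\infty}\Big(\frac{\mathcal I_n(g+\tilde g)+\mathcal I_n(g-\tilde g)}2-\mathcal I_n(g)\Big)\leq\theta .
\]
Hence Proposition~\ref{PROP:TWO} applies to $A\tilde g$ and the radius $L'$. It yields
\[
\liminf_{n\to\infty}\epsilon_n^{-(2-4\gamma)}R_n(s,L';0)\geq\frac{\tilde g(0)^2}{4|\tilde g|_s^2}\,(L')^2 .
\]
The function $\tilde g$ does not depend on $L'$, and $\psi_n^2(s,L')$ is a constant multiple of $(L')^{4\gamma}\epsilon_n^{2-4\gamma}$. This proves the claim.

\section{Bernstein inequality}

We use the following standard form; see \cite[Section~2.8]{BLM13}.

\begin{lemma}\label{LEM:BERNSTEIN}
Let $Y_1,\ldots,Y_n$ be i.i.d.\ and centred, with $\Eb|Y_1|^k\leq\frac{k!}2\varsigma^2b^{k-2}$ for all integers $k\geq2$.
This holds in particular if $\Var Y_1\leq\varsigma^2$ and $|Y_1|\leq b$. Then, for $x>0$,
\[
\Pb\Big(\Big|\frac1n\sum_{i=1}^nY_i\Big|\geq x\Big)\leq2\exp\Big(-\frac{nx^2}{2\varsigma^2+2bx}\Big).
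\]
\end{lemma}

\end{document}
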